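# A short proof of the regret–subsidy trade-off in bilateral trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunghi, Castiglioni and Marchesi proved that a broker who may lose $T^\beta$ over $T$ rounds of bilateral trade, with $3/4\le\beta\le 6/7$, has optimal regret $\tilde\Theta(T^{1-\beta/3})$. We give short, self-contained proofs of both bounds. The algorithm is multiplicative weights on a fixed set of experts, which are grouped in each round by the quantiles of the current weights. It never estimates where the valuations lie, and it also works against adaptive adversaries. The lower bound uses an instance in which two sellers swap buyers, and it handles the budget with one pointwise inequality.

## 1. Introduction

### The problem

In round $t=1,\dots,T$, a seller and a buyer arrive with hidden values $s_t,b_t\in[0,1]$. The learner posts a price $p_t\in[0,1]$ to the seller and a price $q_t\in[0,1]$ to the buyer. The trade indicator and the gain from trade are
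$$Z_t(p,q)=\mathbf 1\{s_t\le p,\ q\le b_t\},\qquad g_t(p,q)=(b_t-s_t)Z_t(p,q).$$
With *one-bit feedback* the learner sees only $Z_t(p_t,q_t)$. With *two-bit feedback* it sees both $\mathbf 1\{s_t\le p_t\}$ and $\mathbf 1\{q_t\le b_t\}$. The regret and the budget violation (the total subsidy) are
$$R_T=\max_{x\in[0,1]}\sum_t g_t(x,x)-\sum_t g_t(p_t,q_t),\qquad V_T=\sum_t(p_t-q_t)Z_t(p_t,q_t).$$
When the pairs $(s_t,b_t)$ are i.i.d., the *pseudo-regret* is $T\max_x\mathbb E\,g_1(x,x)-\mathbb E\sum_t g_t(p_t,q_t)$. It is at most $\mathbb E R_T$.

### Previous results

Bernasconi, Castiglioni, Celli and Fusco [2] obtained regret $\tilde O(T^{3/4})$ with $V_T\le0$. They also proved an $\Omega(T^{5/7})$ lower bound whose proof does not use the budget. Chen, Jin, Lu and Zhang [3] proved $\Omega(T^{3/4})$ when $V_T\le 0$. Lunghi, Castiglioni and Marchesi found the trade-off between these rates.

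**Main theorem of [1].** *Let $\beta\in[3/4,6/7]$.*

* *Against an oblivious adversary, some one-bit algorithm has $V_T\le T^\beta$ and, with high probability, $R_T=\tilde O(T^{1-\beta/3})$.*
* *Every two-bit algorithm with violation at most $T^\beta$ has pseudo-regret $\Omega(T^{1-\beta/3})$ on some i.i.d. instance.*

I know of no proof other than the original. The recent work [4], for example, calls the algorithm of [1] as a subroutine.

### What is new

We prove the following two statements. In the first, the adversary may be *adaptive*: it may choose $(s_t,b_t)$ knowing everything that happened before round $t$.

**Theorem 1.** *Let $K\ge1$ be an integer and let $\delta\in(0,1)$. There is a one-bit algorithm such that, against every adversary, $V_T\le T/K$ always holds, and with probability at least $1-\delta$,*
$$R_T\le \frac{T}{K^2}+8\,T^{2/3}\Big(K\ln\frac{2K^4}{\delta}\Big)^{1/3}.$$

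**Theorem 2.** *Let $T^{3/4}\le B\le T/640$. If a two-bit algorithm has $\mathbb E V_T\le B$ on every i.i.d. instance, then its pseudo-regret is at least $TB^{-1/3}/2560$ on some i.i.d. instance.*

These imply the main theorem of [1]. In Theorem 1, take $K=\lceil T^{1-\beta}\rceil$. Then $V_T\le T^\beta$, and $T/K^2\le T^{2\beta-1}\le T^{1-\beta/3}$ because $\beta\le6/7$. Hence
$$R_T=O\big(T^{1-\beta/3}\log^{1/3}(2T/\delta)\big).$$
In Theorem 2, take $B=T^\beta$, which is allowed for all large $T$.

The rates are those of [1]. The contribution is the two proofs, together with the extension to adaptive adversaries.

**Upper bound.** The proof in [1] splits time into blocks and estimates how often the values fall near each grid point. It refines the grid as a forest, bounds the size and depth of that forest, and proves a dynamic regret bound for sleeping experts. We need none of these steps.

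We keep the insight of [1] that the error of a price interval is a width times a mass. But we use the mass of *the learner's own distribution*, which is known, in place of the mass of the valuations.

**Lower bound.** The proof in [1] uses two coupled gadgets with linearly varying masses, and several lemmas comparing mixtures of price pairs. We use one gadget with equal masses, in which gains are computed by counting. One inequality (Lemma 5) then covers every price pair.

**Borrowed ideas.** Exponential weights with uniform exploration comes from [5]. Estimating gains with a uniformly random price comes from [6, 7, 2]. Optimistic surrogates for the gain appear in [8, 4]; ours is chosen so that it is biased on at most one interval per round.

Hiding a good price behind costly queries by a four-point perturbation follows [9, 2]. Offsetting the gain from subsidies against the budget follows [1, 3], and the scaling of our hard instances is that of [1].

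### Standard tools

Besides Markov's and Jensen's inequalities, we use only the following textbook facts (see [10, 11]).

* **Azuma–Hoeffding.** If $X_1,\dots,X_T\in[-1,1]$ are adapted to a filtration $(\mathcal F_t)$, then $\sum_t(\mathbb E[X_t\mid\mathcal F_{t-1}]-X_t)\le\sqrt{2T\ln(1/\delta)}$ with probability at least $1-\delta$.
* **The $\chi^2$ bound.** On a finite set, $\mathrm{KL}(\nu\|\nu')\le\sum_z(\nu(z)-\nu'(z))^2/\nu'(z)$.
* **Chain rule.** Run one algorithm on two i.i.d. instances. The KL divergence between the transcripts is the expected sum, under the first instance, of the divergences between the two feedback laws at the posted prices.
* **Pinsker.** If $0\le f\le1$, then $|\mathbb E_\nu f-\mathbb E_{\nu'}f|\le\sqrt{\mathrm{KL}(\nu\|\nu')/2}$.

## 2. The upper bound

For an interval $I=[l,u]$, posting $(u,l)$ makes every trade that any single price in $I$ would make. It can also make a trade of negative gain. That trade loses at most the length $|I|$, and it requires $l<s_t\le u$.

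In a partition of $[0,1]$, at most one interval satisfies this last condition. So if we draw $I$ from a distribution $\pi$ on the partition, the expected loss is at most $\max_I\pi(I)|I|$, whatever the values are. We choose the partition to make this maximum small.

### Partitions and probes

Divide $[0,1]$ into $K^2$ closed intervals of length $K^{-2}$, called *slots*. A *cell* is a union of consecutive slots. If $\pi$ is a distribution on slots, then $\pi(I)$ denotes the total probability of the slots in the cell $I$.

**Lemma 3.** *For every distribution $\pi$ on slots, the slots can be partitioned into at most $3K$ cells, each satisfying $|I|\le 1/K$ and $\pi(I)|I|\le K^{-2}$.*

*Proof.* Let $F_i$ be the probability of the first $i$ slots. Mark slot $i$ if $(F_{i-1},F_i]$ contains a multiple of $1/K$. At most $K$ slots are marked.

Cut $[0,1]$ at the multiples of $1/K$ and at both ends of every marked slot. This gives at most $3K$ cells, each of length at most $1/K$. A cell that is a marked slot has length $K^{-2}$. Any other cell consists of unmarked slots $i,\dots,j$. Then $(F_{i-1},F_j]$ contains no multiple of $1/K$, so $\pi(I)\le1/K$. ∎

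To *probe* a cell $I=[l,u]$, draw $y$ uniformly from $[0,1]$. Post $(y,l)$ if $y<l$, and post $(u,y)$ otherwise. Let $U_t(I)\in[0,1]$ be the probability, over $y$, that this probe produces a trade in round $t$.

**Lemma 4.** *For every $x\in I=[l,u]$,*
$$g_t(x,x)\le U_t(I)\le g_t(u,l)+|I|\cdot\mathbf 1\{l<s_t\le u\}.$$

*Proof.* The pair $(x,x)$ and every probe satisfy $p\le u$ and $q\ge l$. So if $(u,l)$ does not trade, then $g_t(x,x)=U_t(I)=g_t(u,l)=0$.

Otherwise $s_t\le u$ and $b_t\ge l$, and the probe trades exactly when $\min(s_t,l)\le y\le b_t$. Hence
$$U_t(I)=b_t-\min(s_t,l)=(b_t-s_t)+\max(s_t-l,0).$$
The last expression gives the upper bound. For the lower bound, $U_t(I)\ge\max(b_t-s_t,0)\ge g_t(x,x)$. ∎

### The algorithm

Put
$$\Lambda=\ln(2K^4/\delta),\qquad \eta=(K\Lambda/T)^{1/3},\qquad r=\eta/(3K).$$
The claimed regret bound is $T/K^2+8\eta T$. If $\eta>1$, always posting $(0,0)$ proves the theorem, so assume $\eta\le1$.

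> Give every slot weight $1$. In round $t$, let $\pi_t$ be the normalized weights, and form the cells of Lemma 3 for $\pi_t$. Then do exactly one of the following.
>
> * **Explore.** Each cell is the one probed with probability $r$. If the probe trades, multiply the weight of every slot in that cell by $1+\eta$.
> * **Exploit.** With the remaining probability, which is at least $1-\eta$, draw a cell $I=[l,u]$ with probability $\pi_t(I)$ and post $(u,l)$.

### Proof of Theorem 1

Every posted pair has $p_t-q_t\le u-l\le1/K$, so $V_T\le T/K$.

Let $\mathbb E_t$ denote expectation given the earlier rounds and $(s_t,b_t)$. Put $\bar U_t=\sum_I\pi_t(I)U_t(I)$, where the sum is over the cells of round $t$. We compare both the learner and the best price with $\sum_t\bar U_t$.

**The learner earns almost $\sum_t\bar U_t$.** At most one cell has $l<s_t\le u$. So Lemmas 3 and 4 give
$$\sum_{I=[l,u]}\pi_t(I)\,g_t(u,l)\ge\bar U_t-K^{-2}.$$
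Exploration has probability at most $\eta$, and gains lie in $[-1,1]$. Hence $\mathbb E_t\,g_t(p_t,q_t)\ge\bar U_t-K^{-2}-2\eta$.

Apply Azuma–Hoeffding, noting that $\sqrt{2T\ln(2/\delta)}\le\sqrt{2\eta^3T^2}\le2\eta T$. With probability at least $1-\delta/2$,
$$\sum_t g_t(p_t,q_t)\ge\sum_t\bar U_t-T/K^2-4\eta T.\tag{1}$$

**No price earns much more than $\sum_t\bar U_t$.** Fix a slot $i$, and let $I_t$ be its cell in round $t$. The weights of a cell $I$ are raised with probability $rU_t(I)$. In that case
$$\frac{\pi_t(i)}{\pi_{t+1}(i)}=\frac{1+\eta\pi_t(I)}{1+\eta\mathbf 1\{I=I_t\}}\le1+\eta\pi_t(I)-(\eta-\eta^2)\mathbf 1\{I=I_t\},$$
because $1/(1+\eta)\le1-\eta+\eta^2$. If no weights are raised, the ratio is $1$. Averaging, and using $U_t(I_t)\le 1$ and $1+z\le e^z$, we get
$$\mathbb E_t\,\frac{\pi_t(i)}{\pi_{t+1}(i)}\le\exp\Big(r\eta\big(\bar U_t-U_t(I_t)+\eta\big)\Big).$$
Therefore
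$$M_t=\frac1{\pi_{t+1}(i)}\exp\Big(r\eta\sum_{\tau\le t}\big(U_\tau(I_\tau)-\bar U_\tau-\eta\big)\Big)$$
is a nonnegative supermartingale with $M_0=K^2$. By Markov's inequality, $M_T\le e^\Lambda$ with probability at least $1-\delta/(2K^2)$. Since $\pi_{T+1}(i)\le1$, on that event
$$\sum_t\big(U_t(I_t)-\bar U_t\big)\le\eta T+\frac{\Lambda}{r\eta}=4\eta T.$$
By Lemma 4, every price $x$ in slot $i$ has $g_t(x,x)\le U_t(I_t)$ for all $t$. Take a union bound over the $K^2$ slots. With probability at least $1-\delta/2$,
$$\max_x\sum_t g_t(x,x)\le\sum_t\bar U_t+4\eta T.\tag{2}$$
Together, (1) and (2) prove the theorem. ∎

## 3. The lower bound

We build an instance with many equally good prices. A small change makes one of them better, but the change can be seen only by posting prices that forfeit a constant amount of gain.

Set $n=\lfloor T/(320B)\rfloor$ and $\varepsilon=B^{-1/3}/64$. The assumptions on $B$ give $n\ge T/(640B)$ and
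$$n\ge2,\qquad n\varepsilon\le1/600,\qquad 400\,\varepsilon^3T\le n.\tag{3}$$
The middle inequality is where $B\ge T^{3/4}$ is used.

Rescale values and prices affinely from $[0,1]$ to $[-2n,3n]$. This multiplies gains and subsidies by $5n$. All values below are integers. Replacing $(p,q)$ by $(\lfloor p\rfloor,\lceil q\rceil)$ then preserves the feedback and the gain, and does not increase the subsidy. So we may assume that all prices are integers.

### The instances

The base distribution $\mu$ draws $(s,b)$ from the following list of *types*. If two types coincide, their probabilities add.

* **Light types.** These are the pairs $(s,s+d)$ with $d\in\{n,2n\}$ and $s\in\{-d,\dots,n\}$. There are $5n+2\le6n$ of them, each with probability $\varepsilon$.
* **Heavy types.** These are the four pairs in $\{0,3n\}\times\{n,3n\}$. Each has probability $h=(1-(5n+2)\varepsilon)/4\ge1/5$.

For $k=0,\dots,n-1$, obtain $\mu_k$ from $\mu$ by letting two light types swap buyers:
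$$(k,\ k+n),\ \ (k+1,\ k+1+2n)\quad\longrightarrow\quad(k,\ k+1+2n),\ \ (k+1,\ k+n).$$

Let $G(p,q)$ and $P(p,q)$ be the expected gain and the trade probability under $\mu$. Define $G_k$ and $P_k$ likewise under $\mu_k$.

A single price $x\in\{0,\dots,n\}$ trades $d+1$ light types of each gap $d$, and the heavy types $(0,n)$ and $(0,3n)$. Thus the two quantities
$$G^*:=G(x,x)=4nh+\varepsilon\sum_d d(d+1),\qquad P^*:=P(x,x)\ge2/5$$
do not depend on $x$.

### Pricing the budget

Charge $\lambda=3n\varepsilon/P^*\le8n\varepsilon$ per unit of subsidy. The resulting net gain is
$$L(p,q)=G(p,q)-\lambda\,(p-q)P(p,q).$$
Define $L_k$ likewise from $G_k$ and $P_k$, with the same $\lambda$. Call $(p,q)$ *costly* if $p<0$ or $q>n$, that is, if the heavy type $(0,n)$ does not trade.

**Lemma 5.** *For every integer pair $(p,q)$ and every $k$,*
$$L(p,q)\le G^*-\frac n{10}\mathbf 1\{(p,q)\text{ is costly}\},\qquad L_k(p,q)\le G^*+(n+1)\varepsilon\,\mathbf 1\{p=k\}.$$
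*Moreover, $G_k(k,k)=G^*+(n+1)\varepsilon$.*

*Proof.* Suppose first that $(p,q)$ is costly. Under any of the distributions, the heavy types contribute at most $3nh$ to the gain. The light types contribute at most $6n\cdot3n\cdot\varepsilon$. The subsidy term contributes at most $5n\lambda\le40n^2\varepsilon$. By (3) and $h\ge1/5$, both $L$ and $L_k$ are at most
$$3nh+58n^2\varepsilon\le4nh-n/10\le G^*-n/10.$$

Now suppose that $p\ge0$ and $q\le n$. Under $\mu$, a light type of gap $d$ trades exactly when $q-d\le s\le p$. So at most $d+1+p-q$ of them trade; this number is positive because $p-q\ge-n$. The heavy types contribute at most $4nh$. Hence
$$G(p,q)\le G^*+3n\varepsilon(p-q)=G^*+\lambda(p-q)P^*.$$
If $p\ge q$, then $[q,p]$ contains some $x\in\{0,\dots,n\}$, so $P(p,q)\ge P(x,x)=P^*$. If $p<q$, then $p\in\{0,\dots,n\}$, so $P(p,q)\le P(p,p)=P^*$. In both cases $(p-q)P^*\le(p-q)P(p,q)$, and therefore $L(p,q)\le G^*$.

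Finally, since $q\le n$, both swapped buyers accept. So the swap leaves the trade probability unchanged. It changes the gain only when exactly one of the two sellers accepts, which means $p=k$. In that case the accepting seller's buyer has a value larger by $n+1$. Thus $P_k(p,q)=P(p,q)$ and $G_k(p,q)=G(p,q)+(n+1)\varepsilon\mathbf 1\{p=k\}$. This gives the remaining claims. ∎

### What the learner can see

**Lemma 6.** *The two-bit feedback at $(p,q)$ has the same law under $\mu$ and $\mu_k$ unless $p=k$ and $(p,q)$ is costly. The KL divergence between the two laws is always at most $20\varepsilon^2$.*

*Proof.* If the two sellers in the swap give the same answer, or the two buyers do, then the swap does not change the law. Otherwise $p=k$ and $k+n<q\le k+1+2n$, so the pair is costly.

In that case the two old and two new types give four different feedback outcomes. So the probability of each outcome changes by exactly $\varepsilon$. The four heavy types also give four different outcomes, so each outcome has probability at least $1/5$ under both laws. The $\chi^2$ bound gives $4\cdot5\varepsilon^2$. ∎

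### Proof of Theorem 2

Let $R$ be the largest pseudo-regret of the algorithm on $\mu,\mu_0,\dots,\mu_{n-1}$, measured in the original units. Put $\rho=R+\lambda B$. In the rescaled units, on each of these instances, the pseudo-regret plus $\lambda$ times the expected subsidy is at most $5n\rho$.

Write $\mathbb E$ and $\mathbb E_k$ for expectations under $\mu$ and $\mu_k$. Let $C$ count the costly rounds, $N_k$ the rounds with $p_t=k$, and $C_k$ the costly rounds with $p_t=k$. By Lemma 5,
$$5n\rho\ \ge\ \mathbb E\sum_t\big(G^*-L(p_t,q_t)\big)\ \ge\ \frac n{10}\,\mathbb EC,\tag{4}$$
$$5n\rho\ \ge\ \mathbb E_k\sum_t\big(G_k(k,k)-L_k(p_t,q_t)\big)\ \ge\ n\varepsilon\,(T-\mathbb E_kN_k).\tag{5}$$

By Lemma 6 and the chain rule, the transcripts under $\mu$ and $\mu_k$ have KL divergence at most $20\varepsilon^2\,\mathbb EC_k$. So (5) and Pinsker's inequality give
$$1-\frac{5\rho}{\varepsilon T}\le\frac{\mathbb E_kN_k}{T}\le\frac{\mathbb EN_k}{T}+\sqrt{10\varepsilon^2\,\mathbb EC_k}.$$
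We have $\sum_kN_k\le T$, and (4) gives $\sum_k\mathbb EC_k\le\mathbb EC\le50\rho$. Averaging over $k$ with Jensen's inequality yields
$$\frac12\le1-\frac1n\le\frac{5\rho}{\varepsilon T}+\sqrt{\frac{500\,\varepsilon^2\rho}{n}}.$$
If $\rho<\varepsilon T/20$, then by (3) both terms on the right are less than $1/4$, which is impossible. Hence $\rho\ge\varepsilon T/20$.

Finally, $\lambda B\le8n\varepsilon B\le\varepsilon T/40$ by the choice of $n$. Therefore
$$R=\rho-\lambda B\ge\frac{\varepsilon T}{40}=\frac{TB^{-1/3}}{2560}.\qquad∎$$

## 4. Remark: the two ends of the curve

The same argument recovers the known lower bounds outside the range $\beta\in[3/4,6/7]$.

For smaller budgets, Theorem 2 with $B=T^{3/4}$ gives the $\Omega(T^{3/4})$ bound of [1, 3].

For unlimited budgets, follow [2] and add trades of negative gain. Take $T\ge128$, $n=\lfloor T^{1/7}\rfloor$ and $\varepsilon=T^{-2/7}/600$, so that (3) holds. Add to every instance the $5n$ types $(i,i-1)$ with $-2n<i\le3n$, each with probability $3n\varepsilon$. Their total mass is $15n^2\varepsilon\le1/40$. Remove this mass equally from the heavy types, which leaves $h\ge1/5$.

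Exactly $\max(p-q,0)$ new types trade at $(p,q)$, each with gain $-1$. This cancels the term $3n\varepsilon(p-q)$ in the proof of Lemma 5 whenever that term is positive. So Lemma 5 holds with $\lambda=0$, and Lemma 6 is unchanged. The proof above, with $\rho=R$, gives $R\ge\varepsilon T/20=T^{5/7}/12000$ for every algorithm.
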